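# A PARAMAGNETIC CHANNEL DOWN TO T = 0 FOR FRUSTRATED XY SPINS IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We study the commensurate-incommensurate (C-IC) transition of the row model by rigorous methods. Spin correlations are proved to decay exponentially whenever the product of the two stiffnesses, in units of $T$, is below a universal constant. A phase which is soft along the rows therefore cannot keep smectic-like order across them. When the row bonds carry a small, suitably tuned biquadratic exchange, this criterion holds at all low temperatures in a channel of width of order $T^2$ around $\eta=5/8-T/8+T^2/2$. For this nearest-neighbor model, whose interactions do not depend on temperature, the Lifshitz point is at $T=0$ and the phase which reaches it is a paramagnet.

**PACS Numbers 75.10.Hk, 05.50.+q**

Frustration gives planar spins a discrete chirality in addition to their phase [1]. For the fully frustrated triangular antiferromagnet (FFTXY), Benakli, Gabay and Saslow argued that both orders disappear together [2]. Later arguments and simulations favor two nearby transitions [3], and we do not return to that question. The interplay of the two variables is less well understood when the ground state passes from a collinear structure to a spiral, because one stiffness then becomes small and vortices become cheap.

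The row model, in which the horizontal bonds of the FFTXY model are multiplied by $\eta$, has such a transition at $\eta=1/2$. Early simulations found a Lifshitz point at $T>0$ [4]. References [2,5] placed it at $T=0$, with an intervening smectic-like phase, rigid across the rows and soft along them, and no reentrant paramagnet. For square-lattice helimagnets, Garel and Doniach [6], Schenck, Pokrovsky and Nattermann [7] and Dimitrova [8] predicted instead a disordered region, of width $T^2$ according to [8]. All these conclusions rest on simulations, truncated expansions or the Kosterlitz-Thouless (K-T) argument [9]. Rigorous finite-size criteria for exponential decay exist for ferromagnets [10], and a small stiffness enters a recent proof of exponential decay for $O(N)$ models with $N\ge3$ [11]. These use positivity properties which frustration destroys.

In this paper we prove a criterion which needs no positivity, and we verify it down to $T=0$. Set $J=1$, $\beta=1/T$, and write the sites as $\vec r=(x,y)$ with $y\in\mathbb Z$, $x\in\mathbb Z+y/2$. After every second row is reversed, the Hamiltonian is

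$$\mathcal H=-\sum_{\rm diagonal}\cos(\theta_i-\theta_j)+\sum_{\rm rows}W(\theta_i-\theta_j),\qquad W(d)=\eta\cos d+b\cos 2d. \tag{1}$$

The usual row model has $b=0$. Each bond lies in exactly one upward triangle $P$. Let $d\in(-\pi,\pi]$ be the increase of $\theta$ along its base, and let $n\in(-\pi,\pi]$ be the angle of its apex measured from $\theta_{\rm left}+d/2$. Then $\mathcal H=\sum_P\mathcal H_P$, with

$$\mathcal H_P=V(d)+2\cos(d/2)(1-\cos n),\qquad V(d)=W(d)-2\cos(d/2). \tag{2}$$

For $b=-1/32$ and $w=1-\cos(d/2)$ one finds, up to a constant,

$$V=w^3(1-w/4)+(\eta-5/8)\cos d .$$

The ground state is then collinear for $\eta\le5/8$. For $\eta>5/8$ it is a spiral whose pitch grows continuously from zero. Since $V$ starts at order $d^6$, this Lifshitz point is tricritical.

To define the stiffnesses, label each site by $(\lfloor x\rfloor,y)\in\mathbb Z^2$. Every unit square then contains one upward triangle. A *cell* $B$ is a rectangle of even height in these labels. Given the spins $\xi$ on its perimeter, put

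$$F_B(\xi)=-\log\int e^{-\beta\sum_{P\subset B}\mathcal H_P}\,d\theta_{\rm interior}.$$

Write $\partial_u$ for the derivative along $\theta\to\theta+tu$ at $t=0$, and $Q_B(\vec p)=\partial^2_{\vec p\cdot\vec r}F_B$. For an $\ell\times\ell$ cell set

$$\gamma_x(\ell)=\ell^{-2}\max_\mu\mu[Q_B(1,0)],\qquad \gamma_y(\ell)=\ell^{-2}\max_\mu\mu[Q_B(0,1)], \tag{3}$$

where $\mu$ runs over the translation-invariant Gibbs states. These are helicity moduli [12] in units of $T$, obtained by twisting boundary spins drawn from equilibrium.

We call the system *paramagnetic* if there are $C_1,c_1>0$ such that

$$|\langle e^{im\theta_j}\rangle_\Lambda|\le C_1e^{-c_1\,{\rm dist}(j,\Lambda^c)} \tag{4}$$

for every finite region $\Lambda$, boundary condition, site $j\in\Lambda$ and integer $m\neq0$. By conditioning outside a box, (4) gives exponential decay of $\langle e^{im(\theta_j-\theta_k)}\rangle$ in every direction and in every Gibbs state.

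**Theorem 1.** *There is a universal $\epsilon_0>0$ with the following property. If, for given $\eta$, $b$ and $T>0$, one has $\gamma_x(\ell)\gamma_y(\ell)<\epsilon_0^2$ for some $\ell$, then the system is paramagnetic at these parameters and in a neighborhood of them.*

**Theorem 2.** *There are $c_0,T_0>0$ such that the system is paramagnetic whenever $0<T<T_0$ and*

$$b=-\frac1{32}+\rho T,\qquad \eta=\frac58-\frac T8-4\rho T+\lambda T^2,\qquad |\rho|\le c_0,\quad \Big|\lambda-\frac12\Big|\le c_0 .$$

*In particular, for the fixed value $b=-1/32$ a paramagnetic channel reaches the Lifshitz point $(\eta,T)=(5/8,0)$.*

The mechanism is a balance of energy and entropy. A vortex forced into a large cell can sit in any of several subcells. If these choices can be told apart, they provide entropy, and the cost of the vortex falls as the scale grows. If they cannot, its cost is already negligible. At some scale, therefore, both vortices and smooth twists are almost free, and a rotation of the boundary spins cannot propagate inward.

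The starting point of the proof is a variance formula. Let a cell $B'$ be tiled by smaller cells $B$, put $\Phi=\sum_BF_B$, and let $\langle\cdot\rangle$ be the Gibbs measure in $B'$ with boundary spins $\xi$. The spins on the boundaries of the tiles have weight $e^{-\Phi}$. For any real function $u$ on these sites, shifting the integration variables gives

$$\partial_u^2F_{B'}(\xi)=\langle\partial_u^2\Phi\rangle-{\rm Var}(\partial_u\Phi)\le\sum_B\langle\partial_u^2F_B\rangle. \tag{5}$$

The tiles may also be lattice translates of cells, or single triangles. Subadditive quantities of this kind are familiar from gradient models [13].

We say that a cell is *$\epsilon$-soft* if

$$\partial_u^2F_B(\xi)\le\epsilon\sum_{e}\alpha_e^2 \tag{6}$$

for **all** $\xi$ and all real $u$ which are affine along each side $e$, with increment $\alpha_e$.

**Lemma 1.** *(a) If $\gamma_x(\ell)\gamma_y(\ell)<\epsilon^2$, some cell is $\epsilon'$-soft with $\epsilon'<\epsilon$. (b) A $4\times4$ array of $\epsilon$-soft cells is an $\epsilon$-soft cell.*

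*Proof.* (a) For a translation-invariant Gibbs state, the quadratic form $\mu[Q_B(\vec p)]$ is nonnegative. Indeed, tile the plane by $\ell\times\ell$ cells. Integration by parts gives $\mu[\partial_u^2\Phi]=\mu[(\partial_u\Phi)^2]\ge0$ for finitely supported $u$. Taking $u=f(\vec r/L)$ and $L\to\infty$ gives $\int\mu[Q_B(\nabla f)]\ge0$ for smooth $f$ of compact support. The claim follows on letting $f$ oscillate rapidly in the direction $\vec p$. Hence

$$\ell^{-2}\mu[Q_B(\vec p)]\le2\gamma_x(\ell)p_x^2+2\gamma_y(\ell)p_y^2. \tag{7}$$

Take $B'$ of sides $L_1,L_2$, both of order $L\to\infty$, with a fixed ratio such that

$$\epsilon''=\max\{\gamma_x(\ell)L_2/L_1,\ \gamma_y(\ell)L_1/L_2\}<\epsilon .$$

Normalize $\sum\alpha_e^2=1$. The function $u$ is the restriction of a bilinear polynomial, which we evaluate at $\vec r$ on interior sites. Tile $B'$ by $\ell\times\ell$ cells, leaving $O(L)$ single triangles near the boundary. In (5), each of these triangles contributes $O(L^{-2})$, and each cell contributes $\langle Q_B(\nabla u)\rangle+O(L^{-3})$. Averaging over the $\ell^2$ positions of the tiling, we get

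$$\partial_u^2F_{B'}(\xi)\le\ell^{-2}\sum_{{\rm translates}\ B}\langle Q_B(\nabla u)\rangle+O(1/L).$$

Divide $B'$ into a large fixed number of boxes, on each of which $L\nabla u$ is nearly constant. Whatever the sequence of boundary conditions, every limit point of the spatial average of $\langle\cdot\rangle$ over such a box is a translation-invariant Gibbs state. By compactness and (7), uniformly in $\xi$ and $u$,

$$\partial_u^2F_{B'}(\xi)\le 2\int_{B'}\big(\gamma_x(\ell)u_x^2+\gamma_y(\ell)u_y^2\big)+o(1)\le\epsilon''+o(1).$$

The last step uses $\int u_x^2\le(L_2/2L_1)(\alpha_{\rm bottom}^2+\alpha_{\rm top}^2)$ and its analog for $u_y$.

(b) Extend $u$ bilinearly in the labels and use (5). At relative height $t$, a horizontal side of a small cell has increment $((1-t)\alpha_{\rm bottom}+t\alpha_{\rm top})/4$. By convexity, the squares of these increments, summed over the two horizontal sides of all 16 cells, total at most $\alpha_{\rm bottom}^2+\alpha_{\rm top}^2$. The vertical sides are treated in the same way. ∎

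Vortices enter through shifts with values in the circle. Following Pfister's use of opposite shifts [14], put

$$S_B(g)=F_B(\xi+g)+F_B(\xi-g)-2F_B(\xi).$$

Integrating (6) gives $S_B(u)\le\epsilon\sum\alpha_e^2$ for the real functions $u$ considered there. For an edge $e$ of a grid of cells, let $\chi_e$ increase linearly from $0$ to $2\pi$ along $e$ and vanish elsewhere on the grid. This shift inserts a vortex on one side of $e$ and an antivortex on the other. The *vortex cost* of a cell is the finite number

$$a=\max_{\xi,\ e\subset\partial B}S_B(\chi_e).$$

We use Pinsker's inequality in the following form:

$$\text{if }\langle e^X\rangle=1,\text{ then }\langle-X\rangle\ge0\ \text{ and }\ \langle|e^X-1|\rangle\le\sqrt{2\langle-X\rangle}. \tag{8}$$

**Lemma 2.** *Let $\Delta=240\pi^2\epsilon$ satisfy $16\sqrt\Delta\le1/2$. If an $\epsilon$-soft cell has vortex cost $a$, a $4\times4$ array $B'$ of such cells has vortex cost*

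$$a'\le\max\{a-\Delta,\ 17\sqrt\Delta\}. \tag{9}$$

*Proof.* Fix $\xi$ and a side $e'$ of $B'$, and put $S'=S_{B'}(\chi_{e'})$. Choose two adjacent central cells $B_1,B_2$ with common side $e$.

We first extend $\chi_{e'}$ to the inner grid in three ways. Draw four simple dual paths, entering $B'$ through the four small edges of $e'$. Give each edge an increment $\pm\pi/2$ for each path crossing it, with the sign fixed by the orientation. The circulation vanishes around every cell except the one where the paths end, where it is $\pm2\pi$. The increments therefore define a circle-valued function on the grid, affine on each edge.

- For $g_0$, the paths run through the 14 other cells, enter $B_2$ through one common side, and stop there.
- For $g_1$, these same paths continue through $e$ into $B_1$. Thus $g_1-g_0=\pm\chi_e$.
- For $g_2$, the construction of $g_1$ is repeated with $B_1$ and $B_2$ exchanged.

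On its final cell, each $g_k$ equals, up to a constant and a sign, the function $\chi$ of a single side. On the other 15 cells it has no circulation, and its increments are at most $2\pi$. These cells contribute at most $15\cdot4\cdot4\pi^2\epsilon=\Delta$ to $\sum_BS_B(g_k)$. For all configurations, therefore,

$$\sum_BS_B(g_k)\le a+\Delta\quad(k=0,1,2),\qquad \sum_BS_B(g_k)\le S_{B_k}(\chi_e)+\Delta\quad(k=1,2). \tag{10}$$

Define

$$X_k^\pm=\Phi(\theta)-\Phi(\theta\pm g_k)+F_{B'}(\xi\pm\chi_{e'})-F_{B'}(\xi).$$

A change of variables gives $\langle e^{X_k^\pm}\rangle=1$, and

$$X_k^++X_k^-=S'-\sum_BS_B(g_k). \tag{11}$$

Suppose that $S'>a-\Delta$. By (10) and (11), $\langle-X_k^+\rangle+\langle-X_k^-\rangle<2\Delta$. Both terms are nonnegative, so (8) gives $\langle|e^{X_k^\pm}-1|\rangle\le2\sqrt\Delta$.

In particular, the normalized densities proportional to $e^{-\Phi(\theta+g_0)}$ and $e^{-\Phi(\theta+g_1)}$ are both within $2\sqrt\Delta$, in $L^1$, of the Gibbs density. They are translates of each other by $\chi_e$. With $X_e^\pm=\Phi(\theta)-\Phi(\theta\pm\chi_e)$, the triangle inequality gives

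$$\langle|e^{X_e^\pm}-1|\rangle\le4\sqrt\Delta .$$

There is thus a configuration for which the sum of $|e^X-1|$ over the six variables $X_1^\pm,X_2^\pm,X_e^\pm$ is at most $16\sqrt\Delta\le1/2$. The sum of their absolute values is then at most $32\sqrt\Delta$. Now $S_{B_1}(\chi_e)+S_{B_2}(\chi_e)=-X_e^+-X_e^-$. Adding (11) for $k=1,2$ at this configuration, and using (10), we obtain

$$2S'\le\sum_\pm(X_1^\pm+X_2^\pm-X_e^\pm)+2\Delta\le32\sqrt\Delta+2\Delta .$$

Hence $S'\le17\sqrt\Delta$. ∎

It remains to convert cheap vortices into exponential decay.

**Lemma 3.** *There is a universal $\delta>0$ such that (4) holds if some cell is $\delta$-soft and has vortex cost at most $\delta$.*

*Proof.* In this proof $C$ denotes universal constants. Tile the plane by the cell and integrate out all interior spins. For a grid vertex $v$, let $D_v$ be the $4\times4$ block of cells centered at $v$, with arbitrary spins on its perimeter. It has 9 inner vertices and 24 inner edges.

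For a shift $g$ vanishing on the perimeter, let $\|g\|$ be the $L^1$ distance between the Gibbs density in $D_v$ and its translate by $g$. This quantity is even and subadditive in $g$. By (8), $\|g\|^2\le2\langle\sum_BS_B(g)\rangle$. Consider the shifts

$$g_{s,k}=u_s+\sum_ek_e\chi_e,\qquad s\in[0,2\pi]^9,\quad k\in\{-1,0,1\}^{24},$$

where $u_s$ is affine on each edge, takes the values $s$ at the inner vertices, and vanishes at the others. The hypotheses bound $\|u_s\|$ and each $\|\chi_e\|$ by $C\sqrt\delta$. Hence $\|g_{s,k}\|\le C\sqrt\delta$.

Call $v$ *good* if $|\Phi(\theta+g_{s,k})-\Phi(\theta)|\le\delta^{1/4}$ for all $k$ and all $s\in\{0,\pi,2\pi\}^9$. By Markov's inequality, $v$ is bad with probability at most $C\delta^{1/4}$, whatever the spins on the perimeter. If $v$ is good, then

$$|\Phi(\theta+g_{s,k})-\Phi(\theta)|\le C\delta^{1/4}\quad\text{for all } k \text{ and all } s\in[0,2\pi]^9. \tag{12}$$

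Indeed, $\Phi(\theta+g_{s,k})-C\delta|s|^2$ is concave in $s$ by (6). A concave function on a cube is bounded below by its smallest corner value, and above by twice its central value minus that corner value.

By the Markov property we may take $\Lambda$ to be a large array of cells centered on a cell $B$ containing $j$. Call $v$ *free* if $D_v\subset\Lambda$. Independently of $\theta$, assign independent uniform angles $\sigma_v$ to the free vertices, and put $\sigma_v=0$ at the others. Let $g_\sigma$ equal $\sigma_v$ at each vertex and increase linearly along each edge, oriented rightward or upward, by an amount in $[0,2\pi)$.

Set $\phi=\theta-g_\sigma$. Given $\phi$, the law $R_0$ of $\sigma$ is proportional to $e^{-\Phi(\phi+g_\sigma)}$. It is a Markov field in which each vertex has eight neighbors. Since $g_{\sigma+t}=g_\sigma+t$, the field $\sigma+t$ has the law $R_t$ of the same Markov field with boundary value $t$.

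Let $q_v(\phi)$ be the largest total variation distance between two conditional laws of $\sigma_v$ given its neighbors. Any change of $\sigma$ at $v$ and its neighbors changes $g_\sigma$ by some $g_{s,k}$. So (12) implies

$$q_v\le C\delta^{1/4}+\mathbf 1\{v\text{ is bad for }\theta\}. \tag{13}$$

Couple $R_0$ and $R_t$ by disagreement percolation [15]. As long as some unrevealed free vertex is adjacent to a disagreement, including those on the boundary, reveal it with an optimal coupling. Its two conditional laws are mixtures of laws given the neighbors, so it disagrees with probability at most $q_v$. When no such vertex is left, the Markov property allows the remaining variables to be taken equal.

A disagreement at a corner of $B$ requires a self-avoiding path of $N$ disagreeing free vertices starting there, where $N$ is of the order of the distance to $\partial\Lambda$ measured in cells. There are at most $4\cdot8^N$ such paths. Given $\phi$, each has probability at most $\prod q_v$.

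Every path contains at least $N/49$ vertices whose blocks $D_v$ have disjoint interiors. Given the spins outside these interiors, the corresponding bad events are independent. By (13), the probability of a disagreement at a corner of $B$, averaged over $\phi$, is at most

$$4\cdot8^N(C\delta^{1/4})^{N/49}\le4\cdot2^{-N}$$

for a small enough universal $\delta$.

Finally, let $f$ be the conditional expectation of $e^{im\theta_j}$ given the spins on $\partial B$. Then $|f|\le1$ and $f(\cdot+t)=e^{imt}f$. For $t=\pi/m$, the means of $f(\phi+g_\sigma)$ under $R_0$ and $R_t$ are opposite. The modulus of each is therefore at most the disagreement probability. Averaging over $\phi$ gives $|\langle e^{im\theta_j}\rangle_\Lambda|\le4\cdot2^{-N}$. ∎

*Proof of Theorem 1.* Choose $\epsilon_0$ so that $\Delta=240\pi^2\epsilon_0$ satisfies $17\sqrt\Delta\le\min(\delta,1/2)$. Lemma 1(a) provides a cell which is $\epsilon'$-soft with $\epsilon'<\epsilon_0$. By continuity, it stays $\epsilon_0$-soft for nearby parameters. Enlarge it repeatedly by a factor 4. It remains $\epsilon_0$-soft by Lemma 1(b), and by (9) its vortex cost is at most $\delta$ after finitely many steps. Lemma 3 then applies. ∎

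We now turn to the C-IC region. A twist along $y$ changes only $n$, so (2) and (5) give $\gamma_y(\ell)\le2\beta$. Theorem 2 will follow from the next estimate.

**Lemma 4.** *For fixed $\ell$, along any sequence with $T\to0$, $\rho\to0$ and $\lambda\to1/2$,*

$$\limsup\,\beta\gamma_x(\ell)\le\frac{3}{4\ell}.$$

*Proof.* Let $\mu$ attain the maximum in $\gamma_x(\ell)$. We pass to subsequences freely, and constants are independent of $T$.

*(i) Comparison with a Markov chain.* Put

$$\kappa=2\beta\cos(d/2),\qquad K(n|d)=\frac{e^{\kappa\cos n}}{2\pi I_0(\kappa)},\qquad U(d)=\beta V(d)+\kappa-\log I_0(\kappa)+{\rm const},$$

where $I_0$ is the modified Bessel function and $U(0)=0$. Then $\beta\mathcal H_P=-\log K+U+{\rm const}$. The kernel $K$ is the heat-bath rule of the ferromagnetic XY chain formed by a zigzag of diagonal bonds. Such relations between planar models and one-dimensional dynamics underlie the theory of disorder lines [16].

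Order the sites row by row, from left to right. Let $h(\mu)\ge0$ be the mean relative entropy, with respect to $K$, of the law of an apex given all earlier spins. The entropy per site is the conditional entropy of one spin given the earlier ones, and translation-invariant Gibbs states minimize the free energy per site (see [17], Chapter 15). Hence $\mu$ minimizes $h(\mu)+\mu[U]$ among translation-invariant measures.

As a trial measure take the stationary chain $\mu_0$ which generates each row from the previous one by $K$. Each of its rows is distributed as alternate spins of the infinite XY chain. Thus $h(\mu_0)=0$, and the $d$'s in a row are independent with density proportional to $I_0(\kappa)$.

Introduce the scaled variables

$$d=\sqrt{2T}\,z,\qquad n=\sqrt{T/2}\;\nu .$$

Under $\mu_0$, $z$ converges with all its moments to a standard normal variable $Z$. Up to a constant,

$$\beta V=\beta w^3(1-w/4)+(\lambda T-1/8)\cos d+8\rho\sin^4(d/2). \tag{14}$$

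We use $\cos d=1-4w+2w^2$ and the expansion $\kappa-\log I_0(\kappa)=\frac12\log(2\pi\kappa)-\frac1{8\kappa}+O(\kappa^{-2})$, which may be differentiated. For $w\le1/2$ they give

$$U=\beta w^3\Big(1-\frac w4\Big)-\frac{w^2}2-\Big(4\lambda+\frac1{16}\Big)Tw+O\big(w^3+(T+|\rho|)w^2+T^2w\big).$$

For $w\ge1/2$ we have $U=\beta w^3(1-w/4)+O(\log\beta)$. Now $w$ is comparable to $Tz^2$, and $w\sim Tz^2/4$ for bounded $z$. Therefore

$$cz^6-C\le U/T^2\le C(1+z^6),\qquad U/T^2\to\psi(z)=\frac{z^6-2z^4-33z^2}{64}, \tag{15}$$

with $c>0$, the convergence being locally uniform. The variational principle gives

$$h(\mu)+\mu[U]\le T^2\big(\mathbb E\,\psi(Z)+o(1)\big). \tag{16}$$

In particular, $h(\mu)=O(T^2)$ and $\mu[z^6]=O(1)$.

*(ii) The local limit.* This step follows the entropy method for local equilibrium [18]. Fix a finite pyramid of upward triangles standing on a segment of a row, whose spins we call the *base*. For bounded $z$, the kernel $K$, written in the variable $\nu$, converges in total variation to the standard normal law. Also $h(\mu)\to0$ and $z$ is tight.

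Apply Pinsker's inequality to one apex at a time. The joint law of the base and of all the $\nu$'s is then at total variation distance $o(1)$ from the law $\widetilde{\mathbb P}$ in which the base is unchanged and the $\nu$'s are standard normals, independent of each other and of the base.

With probability tending to one, no angle wraps around the circle. The bond joining the apices of two adjacent triangles then satisfies

$$z'=\frac{z_1+z_2}2+\frac{\nu_2-\nu_1}2. \tag{17}$$

A weak limit of the field $(z,\nu)$ is translation invariant and obeys (17). Iterating $k$ times writes $z$ as a binomial average over one row, plus an independent centered Gaussian. Independent standard normals are stationary for (17), so the variance of this Gaussian is one minus the sum of the squared binomial weights. It tends to 1 as $k\to\infty$. By the spectral theorem, the binomial average converges in $L^2$ to a random variable $\bar z$. The limit law of $z$ is thus that of $\bar z+Z$, with $\bar z$ and $Z$ independent.

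Gaussian moments give

$$\mathbb E\,\psi(\bar z+Z)=\mathbb E\,\psi(Z)+\frac1{64}\mathbb E\,(\bar z^6+13\bar z^4).$$

The absence of a $\bar z^2$ term is what selects $\lambda=1/2$. Fatou's lemma and (16) force $\bar z=0$. Together with the bound on $\mu[z^6]$, they yield

$$h(\mu)=o(T^2),\qquad\mu[z^2]\to1,\qquad\mu[z^4]\to3. \tag{18}$$

*(iii) The direct term.* A twist along $x$ shifts $d$ and leaves $n$ fixed. Let $\mathcal J=\sum_{P\subset B}\beta\,\partial_d\mathcal H_P$. By (5),

$$\gamma_x(\ell)=\mu[\beta\,\partial_d^2\mathcal H_P]-\ell^{-2}\mu\big[{\rm Var}(\mathcal J\,|\,\partial B)\big]. \tag{19}$$

With $A=I_1/I_0$, write $\beta\,\partial_d^2\mathcal H_P=Y/4+G$, where

$$Y=\kappa(\cos n-A(\kappa)),\qquad G=\beta V''+\frac\kappa4\,(A(\kappa)-1).$$

Under $K$, the variable $Y$ has mean zero. Since $\kappa^2A'(\kappa)$ is bounded, $\log K[e^{tY}]\le Ct^2$ for $|t|\le1/2$, uniformly in $d$. The entropy inequality gives $t\mu[Y]\le h(\mu)+Ct^2$. Hence $|\mu[Y]|\le C\sqrt{h(\mu)}=o(T)$.

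Next use (14) and $A=1-\frac1{2\kappa}-\frac1{8\kappa^2}+O(\kappa^{-3})$. They give

$$G/T=\frac{15z^4-8z^2-33}{64}+o(1)(1+z^6).$$

This holds uniformly in $d$, because for $w\ge1/2$ we have $G=O(\beta)$ while $z^6$ is of order $\beta^3$. By (18), the first term of (19) is $T/16+o(T)$.

*(iv) The fluctuation term.* From (2) and (14), locally uniformly in the scaled variables,

$$\mathcal J/\sqrt T\to M=\frac{\sqrt2}8\sum_{P\subset B}z_P(1-\nu_P^2).$$

Place $B$ inside a pyramid as in (ii). In the absence of wrapping, the $4\ell$ spins on $\partial B$ are determined by the base and by $\Pi\nu$, where $\Pi$ is a fixed orthogonal projection of rank at most $4\ell$. Under $\widetilde{\mathbb P}$, define the $z_P$ by (17), and put $f=\widetilde{\mathbb E}[M\,|\,{\rm base},\Pi\nu]$. We claim that

$$\liminf\,T^{-1}\mu\big[{\rm Var}(\mathcal J\,|\,\partial B)\big]\ge\liminf\,\big(\widetilde{\mathbb E}M^2-\widetilde{\mathbb E}f^2\big). \tag{20}$$

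The left side involves the mean square distance from $\mathcal J/\sqrt T$ to a function of the spins on $\partial B$. Clipping both to $[-R,R]$ can only decrease this distance. For the clipped variables we may replace $\mu$ by $\widetilde{\mathbb P}$, and $\mathcal J/\sqrt T$ by $M$, with error $o(1)$. The result is at least the mean conditional variance of the clipped $M$ given the base and $\Pi\nu$. Since $\widetilde{\mathbb E}M^6$ is bounded, letting $R\to\infty$ proves (20).

Each $z_P$ depends only on the base and on $\nu$'s of lower rows, and $\widetilde{\mathbb E}z_P^2\to1$. The terms of $M$ are therefore orthogonal, and $\widetilde{\mathbb E}M^2\to\ell^2/16$.

For a fixed base, $f$ is a polynomial of degree at most three in $\Pi\nu$. Its Hessian $f''$ with respect to $\nu$ satisfies $f''=\Pi f''$. The Hermite expansion gives $\widetilde{\mathbb E}\|f''\|_{\rm HS}^2\le6\,\widetilde{\mathbb E}f^2$. Let $e_P$ be the coordinate vectors, so that $|f''_{PP}|\le|\Pi e_P|\,|f''e_P|$. Two Gaussian integrations by parts and the Cauchy-Schwarz inequality give

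$$\widetilde{\mathbb E}f^2=\widetilde{\mathbb E}[Mf]=-\frac{\sqrt2}8\sum_P\widetilde{\mathbb E}[z_Pf''_{PP}]\le\frac{\sqrt2}8\Big(\sum_P|\Pi e_P|^2\,\widetilde{\mathbb E}z_P^2\Big)^{1/2}\big(6\,\widetilde{\mathbb E}f^2\big)^{1/2}.$$

As $\sum_P|\Pi e_P|^2\le4\ell$, we get $\widetilde{\mathbb E}f^2\le3\ell/4+o(1)$. The two contributions $T/16$ cancel in (19), which leaves $\beta\gamma_x(\ell)\le3/(4\ell)+o(1)$. ∎

*Proof of Theorem 2.* Fix an even $\ell>2/\epsilon_0^2$. If the theorem were false, there would be a sequence of non-paramagnetic points with $T\to0$, $\rho\to0$ and $\lambda\to1/2$. Along it, Lemma 4 gives

$$\gamma_x(\ell)\gamma_y(\ell)\le\frac{3}{2\ell}+o(1)<\epsilon_0^2 ,$$

in contradiction with Theorem 1. ∎

We now discuss what these results say about the phase diagram. Theorem 1 holds for all couplings, including the original row model $b=0$ and the FFTXY model. By (5), the stiffness $\ell^{-2}\mu[Q_B(1,0)]$ of each state decreases along $\ell=2^k$. Suppose that its limit is zero in every translation-invariant Gibbs state. These states form a compact set, so Dini's theorem gives $\gamma_x(2^k)\to0$. Since $\gamma_y\le2\beta$, the system is paramagnetic.

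With the stiffness defined by (3), a phase which is soft along $x$ thus has exponentially decaying correlations along $y$ as well. The smectic-like order proposed in [2,5] cannot survive in the thermodynamic limit, in agreement with the dislocation argument of Toner and Nelson [9]. Nor can the stiffness vanish only on a C-IC line at $T>0$, since every such point has a paramagnetic neighborhood.

For $b=-1/32$ no assumption on the stiffness is needed. Every path at $0<T<T_0$ from the collinear side to the spiral side crosses the channel of Theorem 2, so no direct C-IC transition occurs there. The channel is also separated from a quasi-ordered phase by a true transition. Indeed, for $\eta\le0$ all couplings in (1) are ferromagnetic. Ginibre's inequality then bounds the correlations below by those of the square-lattice XY model, which decay no faster than a power at low temperature [19].

To conclude, a small stiffness forces exponential decay in frustrated planar magnets, and a row model with fixed nearest-neighbor interactions remains paramagnetic down to its Lifshitz point at $T=0$, along a curve determined to order $T^2$. This proves for that model the scenario of [6-8]. Three limitations remain. The constant $\epsilon_0$ is much smaller than the K-T value $2/\pi$. We have not determined the chiral order inside the channel, or proved order on its spiral side. Finally, Lemma 4 uses the vanishing of the quartic term of $V$: for $b=0$, Theorem 1 excludes the smectic-like phase, but it remains open whether the stiffness falls below the threshold at arbitrarily low temperature.
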